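\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\operatorname{d}}

\begin{document}
\title{A Short Proof of the $1/4$-Pinched Contact Sphere Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ge and Huang that a closed contact 3-manifold with a $1/4$-pinched compatible metric is covered by the standard contact sphere. It uses no holomorphic curves and no convex functions. The Reeb flow shows that the complement of a large ball is tight, and a maximum and minimum argument for the distance function allows the ball to be shrunk to a point.
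\end{abstract}
\maketitle

\section{Introduction}

In a \emph{contact metric 3-manifold} $(M,\xi,g)$, the Reeb orbits are geodesics perpendicular to the contact structure $\xi$; see Definition~\ref{def:compatible}. Etnyre, Komendarczyk and Massot \cite{EKM12} discovered that $\xi$ is universally tight when $M$ is closed and $g$ is $4/9$-pinched. Ge and Huang \cite{GH13} lowered the constant to $1/4$. This note gives a simpler proof of their result.

\begin{theorem}[Contact Sphere Theorem, \cite{GH13}]\label{thm:main}
Every closed contact metric 3-manifold $(M,\xi,g)$ with
$$
\tfrac14<\sec(g)\le 1
$$
has universal cover contactomorphic to $(S^3,\xi_{std})$.
\end{theorem}

The only earlier proof that we know, that of \cite{GH13}, has two parts. The first shows that the complement of a large ball is tight. It combines Toponogov's theorem, a convexity estimate for a nonsmooth distance function, a Levi form computation in the symplectization, and Hofer's filling by holomorphic disks \cite{Hof93}. The second part uses the classification of tight balls and \cite[Theorem 1.2]{EKM12}, according to which an overtwisted geodesic ball of radius less than the injectivity radius has an overtwisted disk on its boundary.

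We keep the decomposition into a ball and its complement, but quote no result from either paper. Every Reeb orbit in the complement enters it transversally through the boundary. This gives explicit coordinates in which the contact form is standard, and replaces the whole first part. For the second part, we look at all the closed characteristic leaves on all the distance spheres at once. If there were any, they would form a closed surface, and a vector field transverse to this surface would point inward at the point nearest to the center and outward at the farthest one.

Besides textbook facts, the proof of tightness uses three classical results, each stated where it is needed: Klingenberg's injectivity radius estimate, Bennequin's theorem, and the simplest case of Giroux's criterion for a surface to be convex. As in the earlier proofs, the topological sphere theorem and Eliashberg's uniqueness theorem then identify the universal cover.

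Section~\ref{s:riem} contains the only curvature computation. Section~\ref{s:outside} treats the complement of the ball and Section~\ref{s:inside} the ball itself. The two are combined in Section~\ref{s:proof}.

\section{Riemannian concavity}\label{s:riem}

By Myers' theorem the universal cover in Theorem~\ref{thm:main} is closed, so we assume throughout that $M$ is simply connected. We may then apply the following estimate.

\begin{theorem}[Klingenberg \cite{Kli61}; see also \cite{AM97}]\label{thm:kli}
A closed simply connected Riemannian manifold with $\frac14<\sec\le1$ has injectivity radius at least $\pi$.
\end{theorem}

Fix any point $p\in M$ and write
$$
r=\dist(p,\cdot),\qquad S_a=\{r=a\},\qquad W_a=\{r>a\}.
$$
The ball $B=\{r<\pi\}$ is diffeomorphic to $\RR^3$. On $B\setminus\{p\}$ the function $r$ is smooth, $|\nabla r|=1$, and the level sets $S_a$ are spheres. By compactness we can also fix $\rho\in(0,\pi)$ with
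$$
\sec(g)>\Big(\frac{\pi}{2\rho}\Big)^2 .
$$
The next lemma is a standard use of the second variation formula.

\begin{lemma}\label{lem:max}
Let $c$ be a unit speed geodesic with $r(c(0))\ge\rho$. If $c$ is perpendicular at $c(0)$ to a minimal geodesic from $p$, then $r\circ c$ has a strict local maximum at $0$.
\end{lemma}

\begin{proof}
Let $\sigma:[0,\ell]\to M$ be that minimal geodesic, with unit speed, so that $\ell\ge\rho$. Let $E$ be the parallel field along $\sigma$ with $E(\ell)=c'(0)$, and put $f(t)=\sin(\pi t/2\ell)$. The curve $t\mapsto\exp_{\sigma(t)}(sf(t)E(t))$ joins $p$ to $c(s)$. Its length $L(s)$ satisfies $L(0)=\ell$, $L'(0)=0$ and
$$
L''(0)=\int_0^\ell\big(f'^2-\sec(\sigma',E)f^2\big)\,dt
<\frac\ell2\Big[\Big(\frac{\pi}{2\ell}\Big)^2-\Big(\frac{\pi}{2\rho}\Big)^2\Big]\le0 .
$$
Hence $r(c(s))\le L(s)<\ell$ for small $s\ne0$.
\end{proof}

\section{Tightness outside a ball}\label{s:outside}

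We use the notion of compatibility from \cite{EKM12}.

\begin{definition}\label{def:compatible}
The triple $(M,\xi,g)$ is a \emph{contact metric 3-manifold} if $\xi=\ker\alpha$ for a contact form $\alpha$ whose Reeb field $R$ has unit length and which satisfies $*d\alpha=\theta\alpha$ for a constant $\theta>0$.
\end{definition}

Since $d\alpha=\theta\,{*\alpha}$, the vector field dual to $\alpha$ lies in $\ker d\alpha$. It is thus a multiple of $R$, and it equals $R$ because $\alpha(R)=|R|^2=1$. In terms of the cross product,
\begin{equation}\label{eq:alpha}
\alpha(v)=\langle R,v\rangle,\qquad d\alpha(v,w)=\theta\langle R\times v,w\rangle .
\end{equation}
Moreover $0=d\alpha(R,v)=\langle\nabla_RR,v\rangle-\langle\nabla_vR,R\rangle=\langle\nabla_RR,v\rangle$ for all $v$. So the orbits of the Reeb flow $\phi_t$ are unit speed geodesics.

By an \emph{overtwisted disk} we mean an embedded disk that has Legendrian boundary and is transverse to $\xi$ along the boundary. An open set is \emph{tight} if it contains no such disk. This is one of the usual equivalent definitions; see \cite[Chapter 4]{Gei08}.

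\begin{theorem}[Bennequin \cite{Ben83}]\label{thm:ben}
The contact structure $\ker(dz+x\,dy)$ on $\RR^3$ is tight.
\end{theorem}

The following consequence is well known. The idea of applying it to the Reeb flow-out of a transverse surface is also not new; compare \cite{EKM16}, and \cite{Har19, BG19, Bec24} for line fibrations and geodesic vector fields.

\begin{lemma}\label{lem:product}
Let $\beta$ be a 1-form on a surface $\Sigma$ without boundary, with $d\beta$ nowhere zero. Then $\ker(dt+\beta)$ is tight on $\Sigma\times\RR$.
\end{lemma}

\begin{proof}
Overtwisted disks lift to covers, so we may take $\Sigma$ connected and simply connected. It is not a sphere, by Stokes' theorem, so $\Sigma=\RR^2$. Write $d\beta=w\,dx\wedge dy$ and put $h(x,y)=\int_0^x w(s,y)\,ds$. Then $\beta-h\,dy$ is closed, hence equal to $dk$ for some function $k$. Since $w$ never vanishes, $(x,y,t)\mapsto(h,y,t+k)$ is an embedding into $\RR^3$. It pulls $dz+x\,dy$ back to $dt+\beta$, and Theorem~\ref{thm:ben} applies.
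\end{proof}

\begin{prop}\label{prop:outside}
The set $W_\rho$ is tight.
\end{prop}

\begin{proof}
We claim that the backward Reeb orbit of every $y\in W_\rho$ reaches $S_\rho$. Otherwise its limit set is a nonempty compact invariant subset of $\{r\ge\rho\}$. Let $z$ be a point of this set nearest to $p$. Along the geodesic $s\mapsto\phi_s(z)$, the function $r$ has a minimum at $s=0$. By the first variation formula this geodesic is perpendicular to a minimal geodesic from $p$ to $z$, which contradicts Lemma~\ref{lem:max}.

Thus each $y\in W_\rho$ can be written uniquely as $\phi_t(x)$, where $x\in S_\rho$, $t>0$, and $\phi_s(x)\in W_\rho$ for $0<s\le t$. Clearly $dr(R)\ge0$ at $x$, and Lemma~\ref{lem:max} excludes equality. So $x$ lies in the surface
$$
\Sigma=\{x\in S_\rho : dr(R_x)>0\},
$$
which is transverse to $R$. By transversality these pairs $(x,t)$ form an open subset of $\Sigma\times\RR$, and $(x,t)\mapsto\phi_t(x)$ maps it diffeomorphically onto $W_\rho$. As $\phi_t$ preserves $\alpha$, the pullback of $\alpha$ is $dt+\beta$ with $\beta=\alpha|_\Sigma$. Finally, $d\beta$ is nowhere zero because $R$ spans $\ker d\alpha$. Now apply Lemma~\ref{lem:product}.
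\end{proof}

\section{Characteristic foliations of distance spheres}\label{s:inside}

On $B\setminus\{p\}$ define
$$
u=\langle R,\nabla r\rangle,\qquad X=R\times\nabla r,\qquad Y=\nabla r-uR .
$$
Both $X$ and $Y$ lie in $\xi$, and
\begin{equation}\label{eq:dr}
dr(X)=0,\qquad dr(Y)=1-u^2=|X|^2 .
\end{equation}
If $\omega$ is the area form of $S_a$, then $\iota_X\omega=\alpha|_{S_a}$, because $\nabla r\times X=R-u\nabla r$. In other words, $X$ directs the characteristic foliation of $S_a$. From \eqref{eq:alpha} we get $d\alpha|_{S_a}=\theta u\,\omega$, and also $\iota_Xd\alpha=\theta\langle uR-\nabla r,\cdot\,\rangle$. Therefore
\begin{equation}\label{eq:lie}
\operatorname{div}_{S_a}X=\theta u,\qquad \mathcal L_X\alpha=\theta\,(u\alpha-dr).
\end{equation}

The idea of studying these foliations, and the observation that each has just two singular points, come from \cite{EKM12}.

\begin{lemma}\label{lem:poles}
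For $0<a<\pi$, the field $X|_{S_a}$ has exactly two zeros, a hyperbolic source and a hyperbolic sink.
\end{lemma}

\begin{proof}
The field $X$ vanishes exactly where $\nabla r=\epsilon R$ with $\epsilon=\pm1$. Since Reeb orbits are geodesics, this happens on $S_a$ exactly at the two points $x=\phi_{\epsilon a}(p)$.

Fix one of them and put $N=\nabla r-\epsilon R$, so that $N_x=0$ and $X=R\times N$. For all $y\in S_a$,
$$
\exp_y(-a\nabla r)=p,\qquad \exp_y(-a\epsilon R)=\phi_{-\epsilon a}(y).
$$
If $v\in T_xS_a$ and $\nabla_vN=0$, then the two left sides have the same derivative in the direction $v$. This gives $d\phi_{-\epsilon a}(v)=0$, so $v=0$. Also $\nabla_vN\perp R$ for every $v\in T_xS_a$, because $\nabla r$ and $\epsilon R$ are unit fields that agree at $x$. Hence the linearization $v\mapsto\nabla_vX=R\times\nabla_vN$ is invertible.

The two indices add up to $\chi(S^2)=2$, so both linearizations have positive determinant. By \eqref{eq:lie} their traces are $\theta$ and $-\theta$.
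\end{proof}

The next proposition takes the place of \cite[Theorem 1.2]{EKM12}. Its second step is a form of Giroux's birth and death lemma \cite{Gir00}; that closed leaves locally sweep out a smooth surface is pointed out by Vogel \cite[Section 3]{Vog13}. Here this follows directly from \eqref{eq:lie}, and the point is to use the surface globally.

\begin{prop}[No Closed Leaves]\label{prop:leaves}
The field $X$ has no nonconstant closed orbit.
\end{prop}

\begin{proof}
Let $Z$ be the union of all nonconstant closed orbits, and suppose that $Z\neq\emptyset$. We use the familiar consequence of the Jordan curve theorem that a closed orbit of a flow on $S^2$ meets a transverse arc in at most one point.

\medskip\noindent
\textbf{Step 1}: $Z$ is compact.
\smallskip

A closed orbit in $S_a$ bounds an overtwisted disk in $S_a$. A small ball about $p$ is tight by Darboux's theorem and Theorem~\ref{thm:ben}, and $W_\rho$ is tight by Proposition~\ref{prop:outside}. So $Z\subset\{\delta\le r\le\rho\}$ for some $\delta>0$.

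In polar coordinates $X$ is a smooth family of vector fields on $S^2$. Hyperbolic sinks and sources are stable under perturbation, so the points whose orbits tend to a zero of $X$, in forward or backward time, form an open subset of $B\setminus\{p\}$. This subset misses $Z$. Hence the compact invariant set $\overline Z$ contains no zero of $X$.

Let $x\in\overline Z$. Its forward orbit accumulates at a point where $X\ne0$. If the orbit were not closed, it would cross a short transverse arc through that point in two distinct points. The same would hold for all nearby orbits of all nearby fields in the family. None of these would be closed, contrary to $x\in\overline Z$. Thus $\overline Z=Z$.

\medskip\noindent
\textbf{Step 2}: $Z$ is a smooth surface without boundary, transverse to $Y$.
\smallskip

Let $\psi_t$ be the flow of $X$, and let $x\in Z$ have period $\tau>0$. By \eqref{eq:dr} and \eqref{eq:lie}, the function $m(t)=\alpha(d\psi_t(Y_x))$ satisfies
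$$
m'(t)=\theta\,u(\psi_t(x))\,m(t)-\theta\,|X_x|^2,\qquad m(0)=0 .
$$
An integrating factor shows that $m(\tau)<0$.

Take a small two-dimensional rectangle $D$ through $x$, transverse to $X$ and tangent to $Y_x$, with coordinates of the form $(q,r)$. This is possible by \eqref{eq:dr}. The return map of $D$ preserves $r$, so near $x$ it has the form
$$
P(q,r)=(q+F(q,r),\,r).
$$
Each slice $D\cap S_a$ is a transverse arc in $S_a$, so $Z\cap D=\{F=0\}$ near $x$. The vectors $dP(Y_x)$ and $d\psi_\tau(Y_x)$ differ by a multiple of $X_x\in\xi$, whence
$$
\alpha(dP(Y_x))=m(\tau)\ne0=\alpha(Y_x).
$$
Thus $dP(Y_x)\neq Y_x$, that is, $dF(Y_x)\ne0$. Near $x$, then, $Z\cap D$ is a smooth curve in $D$ transverse to $Y_x$. Since $Z$ is invariant under $\psi_t$, the claim follows.

\medskip\noindent
\textbf{Step 3}: The nearest and the farthest point.
\smallskip

Let $T$ be a component of $Z$. It is a closed connected surface in $B\cong\RR^3$, so it bounds a compact region $\Omega\subset B$. The ray $\{\phi_t(p):0\le t<\pi\}$ consists of $p$ and zeros of $X$, so it misses $T$. It also leaves every compact subset of $B$. Therefore $p\notin\Omega$.

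It follows that $r$ is smooth and has no critical point on $\Omega$, so its maximum and minimum over $\Omega$ are attained on $T$. At the maximum $\nabla r$ is the outward normal of $\Omega$, and at the minimum it is the inward normal. Since $\langle Y,\nabla r\rangle=|X|^2>0$ on $T$, the field $Y$ points outward at the first point and inward at the second. This is impossible, as $T$ is connected and transverse to $Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

We need the basic fact that a surface with Morse--Smale characteristic foliation is convex, and only in the following case.

\begin{theorem}[Giroux \cite{Gir91}; see also {\cite[Section 4.8]{Gei08}}]\label{thm:gir}
Let $S$ be an embedded sphere in a contact 3-manifold. Suppose that its characteristic foliation has no closed leaf, and that the only singular points are a hyperbolic source and a hyperbolic sink. Then the manifold carries a contact vector field transverse to $S$.
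\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a$ be the infimum of all $b>0$ for which $W_b$ is tight. Proposition~\ref{prop:outside} gives $a\le\rho<\pi$. Suppose that $a>0$. By Lemma~\ref{lem:poles}, Proposition~\ref{prop:leaves} and Theorem~\ref{thm:gir}, there is a contact vector field on $M$ transverse to $S_a$. Choose its sign so that it points into $W_a$. Its time-one map $\Phi$ is a contactomorphism that sends the compact set $\{r\ge a\}$ into $W_a$. By compactness,
$$
\Phi(W_{a-\delta})\subset W_{a+\delta}
$$
for some $\delta\in(0,a)$. Since $W_{a+\delta}$ is tight, so is $W_{a-\delta}$, contrary to the choice of $a$.

Hence $a=0$, and no overtwisted disk lies in $M\setminus\{p\}$. But $p$ was arbitrary, and every embedded disk misses some point. So $(M,\xi)$ is tight.

By the sphere theorem of Berger and Klingenberg (see \cite{AM97}), the closed simply connected $1/4$-pinched manifold $M$ is homeomorphic to $S^3$, hence diffeomorphic to it. By Eliashberg's theorem \cite{Eli92}, every tight contact structure on $S^3$ is contactomorphic to $\xi_{std}$.
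\end{proof}

\begin{remark}
We never used that $\theta$ is constant, only that it is positive. Theorem~\ref{thm:main} therefore remains true when $\theta$ in Definition~\ref{def:compatible} is a positive function.
\end{remark}

\begin{thebibliography}{EKM16}

\bibitem[AM97]{AM97}
U.~Abresch and W.~T. Meyer, \emph{Injectivity radius estimates and sphere theorems}, Comparison Geometry, MSRI Publ., vol.~30, Cambridge Univ. Press, 1997, pp.~1--47.

\bibitem[Bec24]{Bec24}
T.~Becker, \emph{Geodesic vector fields, induced contact structures and tightness in dimension three}, arXiv:2403.12903.

\bibitem[BG19]{BG19}
T.~Becker and H.~Geiges, \emph{The contact structure induced by a line fibration of $\RR^3$ is standard}, arXiv:1905.03169.

\bibitem[Ben83]{Ben83}
D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[Eli92]{Eli92}
Y.~Eliashberg, \emph{Contact 3-manifolds twenty years since J.~Martinet's work}, Ann. Inst. Fourier (Grenoble) \textbf{42} (1992), 165--192.

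\bibitem[EKM12]{EKM12}
J.~B. Etnyre, R.~Komendarczyk, and P.~Massot, \emph{Tightness in contact metric 3-manifolds}, Invent. Math. \textbf{188} (2012), 621--657.

\bibitem[EKM16]{EKM16}
J.~B. Etnyre, R.~Komendarczyk, and P.~Massot, \emph{Quantitative Darboux theorems in contact geometry}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1206.1218.

\bibitem[GH13]{GH13}
J.~Ge and Y.~Huang, \emph{$1/4$-pinched contact sphere theorem}, arXiv:1304.5224.

\bibitem[Gei08]{Gei08}
H.~Geiges, \emph{An introduction to contact topology}, Cambridge Stud. Adv. Math., vol.~109, Cambridge Univ. Press, 2008.

\bibitem[Gir91]{Gir91}
E.~Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. \textbf{66} (1991), 637--677.

\bibitem[Gir00]{Gir00}
E.~Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000), 615--689.

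\bibitem[Har19]{Har19}
M.~Harrison, \emph{Contact structures induced by skew fibrations of $\RR^3$}, arXiv:1904.00405.

\bibitem[Hof93]{Hof93}
H.~Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. \textbf{114} (1993), 515--563.

\bibitem[Kli61]{Kli61}
W.~Klingenberg, \emph{\"Uber Riemannsche Mannigfaltigkeiten mit positiver Kr\"ummung}, Comment. Math. Helv. \textbf{35} (1961), 47--54.

\bibitem[Vog13]{Vog13}
T.~Vogel, \emph{Uniqueness of the contact structure approximating a foliation}, arXiv:1302.5672.

\end{thebibliography}
\end{document}
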